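# Room-Temperature Spin Readout of the Nitrogen-Vacancy Center beyond the Intersystem-Crossing Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We design a readout for the nitrogen-vacancy (NV) center in diamond in which a nuclear memory controls near-infrared ionization of the singlet. Two conditional microwave pulses remove the limit set by imperfect electron polarization, and each charge probe ends at its first photon to protect the memory. In the published model of singlet spin-to-charge conversion, we prove that one charge measurement cannot exceed a signal-to-noise ratio (SNR) of 1.41. The sequential protocol reaches SNR > 3.2 at the measured ionization efficiency and SNR > 4.8 with complete ionization. In the latter case its error is below 2.0%, while every analysis of repetitive fluorescence counts from the same device has error above 3.3%. For a memory that is stable in the neutral charge state, a variant has an error bound independent of collection efficiency. All results are theoretical.

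---

Quantum sensors and registers based on the diamond NV center work at room temperature, but a photoluminescence (PL) measurement of the electron spin usually returns no photon [1]. Spin-to-charge conversion (SCC) addresses this by writing the spin onto the charge state, which is bright (NV⁻) or dark (NV⁰) under orange light. Shields *et al.* ionized the triplet and obtained a single-shot SNR of 0.55 [2,3].

Hopper *et al.* [3] instead shelved the spin in the singlet and ionized it with near-infrared (NIR) pulses. They measured SNR = 0.32 and projected 0.83 for complete singlet ionization. For perfectly prepared spins they estimated a maximum near 1.9, set by the selectivity of the intersystem crossing (ISC).

Here we show how the same optical process can pass that limit. The spin is stored in a nucleus, and singlet ionization becomes a filter that rejects one nuclear state much more strongly than the other. A photon is then good evidence for one state, and a dark outcome calls for another trial. We bound the error from above, including measurement back-action, and bound the error of the leading room-temperature alternative from below.

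SCC has reached the single-shot regime at cryogenic temperatures [4,5]. At room temperature the best method is repetitive PL readout of a nuclear memory [6,7], which exceeds 99% fidelity with a well-protected nucleus and optimized processing [8]. Several of our ingredients are known. Repeated spin-dependent ionization reads donor nuclei in silicon [9], and NV nuclei have been detected through photocurrent [10]. The nitrogen spin survives changes of NV charge [11,12]. Sequential decisions [13] and first-photon detection are used for ions [14,15], and adaptive decisions have been applied to NV charge readout [16]. Our contributions are the optimal filter, the resulting protocols, and a proven advantage over PL readout on equal hardware.

We use the six-level model and central fit values of Ref. [3]. A green reset prepares NV⁻ with probability $p_c=0.77$ and spin populations $(p,q,q)=(0.85,0.075,0.075)$ in $m_s=(0,-1,+1)$. One shelve–ionize step ionizes the triplet with probability $P_{\rm ion}=0.005$. It shelves $m_s=0$ and $m_s=\pm1$ with probabilities $k_{35}=0.033$ and $k_{45}=0.25$, and ionizes the shelved population with probability $P_{\rm sing}$. The probabilities of remaining in NV⁻ are therefore

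$$v=(1-P_{\rm ion})(1-P_{\rm sing}k_{35}),\qquad u=(1-P_{\rm ion})(1-P_{\rm sing}k_{45}) \tag{1}$$

for $m_s=0$ and $\pm1$. The measured $P_{\rm sing}$ is 0.32, and the projection of Ref. [3] assumes 1.

Let $\beta_0\ge\beta_1$ be the final NV⁻ probabilities for the two inputs. Any sequence of such steps, with any microwave control and any ancillas, obeys

$$\beta_1\ge\beta_0^{\,r},\qquad r=\frac{\ln(1-k_{45})}{\ln(1-k_{35})}=8.57 \tag{2}$$

(Supplemental Sec. I). One charge measurement thus gives fidelity $\mathcal F\le83.3\%$ and SNR $\le1.41$. However, Eq. (2) allows $\beta_0/\beta_1$ to be arbitrarily large when both probabilities are small. A memory lets us use that regime, because dark trials can be repeated.

We swap the electron qubit into a two-level nucleus such as ¹⁵N, with value $a\in\{0,1\}$. Preparation and transfer errors are common to all nuclear-assisted methods and are excluded from the readout error $\varepsilon=1-\mathcal F$. We assume that the memory flips independently with probability $\kappa$ per optical cycle, flips at rate $\Gamma_n$ while the center is neutral, and is otherwise stable. We also assume that each reset erases the previous electronic state.

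A trial that *tests* the value $j$ consists of a reset, $N$ shelve–ionize steps, and a charge probe. Microwave pulses between the steps are resonant only if $a\ne j$. The center is still NV⁻ before the probe with probability $s_+$ if $a=j$, and $s_-$ otherwise.

One conditional $\pi$ pulse makes a poor filter. It moves a minority population into the protected level $m_s=0$, so $s_-/s_+\ge q/p\approx0.09$ even for $P_{\rm sing}=1$. The remedy is to give each of the three initial populations only a share of the protected steps. We apply $n_1$ steps, a conditional $0\leftrightarrow-1$ pulse, $n_2$ steps, a conditional $0\leftrightarrow+1$ pulse, and $n_3$ steps. For $P_{\rm sing}=1$ and $g=v/u$,

$$s_+=p_c\,(pv^N+2qu^N),\qquad s_-=p_c\,u^N\,(pg^{n_1}+qg^{n_2}+qg^{n_3}). \tag{3}$$

Balancing the three terms gives $s_-=O(s_+^R)$ with $R=5.39$. No microwave sequence achieves a larger exponent. For $P_{\rm sing}=0.32$, a randomized sequence gives $R=3.50$ (Sec. II).

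The probe lasts at most $\tau$ and is switched off at its first detected photon. We run trials in pairs, testing 0 and then 1, and report the first value to lead by $k$ photons. Let $b_\pm$ be the detection probabilities corresponding to $s_\pm$, and let $\phi$ be the mean number of memory flips per pair. For either input (Sec. III),

$$\varepsilon\le\frac{1}{1+L^k}+\frac{k\phi}{b_+-b_-},\qquad L=\frac{b_+(1-b_-)}{b_-(1-b_+)}. \tag{4}$$

In repetitive PL readout, each of a series of identical rounds gives Poisson counts of mean $\alpha_0$ or $\alpha_1<\alpha_0$ and flips the memory with probability $\lambda$. For equally likely inputs, every stopping rule and every analysis of these counts satisfies (Sec. IV)

$$\varepsilon_{\rm PL}\ge\Psi^{-1}(\lambda/\chi)-\lambda,\qquad \Psi(x)=\frac{x(1-x)}{(1-2x)\ln[(1-x)/x]}, \tag{5}$$

where $\chi=\alpha_0\ln(\alpha_0/\alpha_1)-\alpha_0+\alpha_1$ and $0<x<1/2$. This is a nonasymptotic counterpart of a known law for filtering slowly switching signals [17].

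We evaluate both bounds for the device of Ref. [3], whose collection efficiency is $\eta=0.005$. For ¹⁵N near 0.6 T we estimate $\kappa=4\times10^{-6}$ and $\Gamma_n=5.6\ {\rm s}^{-1}$. The calculation includes background counts, charge switching during the probe, and imperfect resets (Sec. V).

Equation (5) gives $\varepsilon_{\rm PL}>3.3\%$. With complete singlet ionization, Eq. (4) gives $\varepsilon<2.0\%$ and SNR > 4.8, in a mean time below 1.2 ms. At the measured ionization efficiency it gives $\varepsilon<4.1\%$ and SNR > 3.2. This second result passes the SCC ceiling but does not establish an advantage over PL at this field.

The advantage persists for better memories. Choosing $k=\lceil\ln(1/\phi)/\ln L\rceil$ yields

$$\varepsilon\le\frac{\phi}{J}\ln\frac1\phi+O(\phi),\qquad J=(b_+-b_-)\ln L,$$

whereas Eq. (5) yields $\varepsilon_{\rm PL}\ge[1-o(1)](\lambda/\chi)\ln(1/\lambda)$. As $\kappa$ and $\Gamma_n$ decrease in proportion, $\varepsilon_{\rm PL}/\varepsilon$ is asymptotically at least 1.5 at the measured efficiency and 3.6 with complete ionization. A 25-fold reduction, expected at 3 T if both rates scale as $B^{-2}$, gives $\mathcal F>99.88\%$ with complete ionization. The PL limit there is 99.76%.

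A second protocol avoids back-action from NV⁻ probe fluorescence. We again alternate the tests, but use a full charge measurement and stop at the first NV⁻ result. The answer is already stored in the charge when that bright measurement begins, so the memory may be destroyed. We find

$$\varepsilon\le\frac{s_-}{s_+}+\frac{2}{s_+}\left[\kappa(n_R+N)+\delta+\phi_0\right]. \tag{6}$$

Here $n_R$ is the mean number of optical cycles in a reset. The parameter $\delta$ bounds the probability that a probe misreports the charge or recharges NV⁰, and $\phi_0$ bounds the flip probability accumulated in NV⁰ during a trial.

Collection efficiency enters Eq. (6) only through $\delta$ and $\phi_0$. If these and recombination in the filter are negligible, then $\varepsilon=O[\kappa^{1-1/R}\ln(1/\kappa)]$ uniformly in $\eta$. In contrast, Eq. (5) tends to $1/2-\lambda$ as $\eta\to0$. For $\kappa=4\times10^{-6}$, the filter of Eq. (3) gives $\varepsilon\le0.44\%+13(\delta+\phi_0)$. Nitrogen relaxes too quickly in NV⁰ to reach this regime with millisecond probes, so the device predictions above use only Eq. (4).

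In conclusion, ISC selectivity limits a single conversion of spin to charge, but sequential singlet ionization is limited only by the memory. Within the stated model it outperforms optimally processed repetitive PL readout on the same hardware. These are predictions and do not set an experimental record. The larger gains require complete singlet ionization, which Ref. [3] projected but did not demonstrate.

---

# Supplemental Material

## I. Limit of a Single Charge Measurement

Since $1-k_{45}=(1-k_{35})^r$, convexity of $x^r$ gives

$$1-P_{\rm sing}k_{45}=(1-P_{\rm sing})+P_{\rm sing}(1-k_{35})^r\ge(1-P_{\rm sing}k_{35})^r.$$

Also $1-P_{\rm ion}\ge(1-P_{\rm ion})^r$, so $u\ge v^r$. Whatever the state of the spin and its ancillas, NV⁻ survives step $i$ with probability between $u_i$ and $v_i$. The two ionization probabilities may vary with $i$. Therefore

$$\beta_1\ge\prod_i u_i\ge\Big(\prod_i v_i\Big)^r\ge\beta_0^r,$$

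which is Eq. (2). Maximizing $\beta-\beta^r$ gives

$$\Delta\equiv\beta_0-\beta_1\le(1-1/r)\,r^{-1/(r-1)}<0.6652.$$

The figures of merit of Ref. [3] are

$$\mathcal F=\frac{1+\Delta}{2},\qquad {\rm SNR}=\frac{\Delta}{\sqrt{\beta_0(1-\beta_0)+\beta_1(1-\beta_1)}}.$$

At fixed $\Delta$, the expression under the root is concave in $\beta_1\in[0,1-\Delta]$ and equals $\Delta(1-\Delta)$ at both ends. Hence SNR $\le\sqrt{\Delta/(1-\Delta)}<1.41$.

The same definition shows that a binary readout with both conditional errors at most $\varepsilon<1/2$ has

$${\rm SNR}\ge\frac{1-2\varepsilon}{\sqrt{2\varepsilon(1-\varepsilon)}}. \tag{S1}$$

## II. Transfer-Matrix Analysis of the Filter

### A. Complete singlet ionization

For $P_{\rm sing}=1$, nothing returns from the singlet, so surviving population keeps its spin projection. Without resonant pulses this gives $s_+$ in Eq. (3). With the two pulses, the populations starting in $0$, $-1$ and $+1$ occupy $m_s=0$ for $n_1$, $n_2$ and $n_3$ steps respectively. This gives $s_-$.

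To prove optimality, let $K={\rm diag}(\sqrt v,\sqrt u,\sqrt u)$ and $\sigma={\rm diag}(p,q,q)$. Interleaving arbitrary spin unitaries gives $A=KU_N\cdots KU_1$ and survival probability $s=p_c\,{\rm tr}(A\sigma A^\dagger)$. The determinant $\det(A\sigma A^\dagger)=pq^2(vu^2)^N$ does not depend on the control. The arithmetic–geometric mean inequality and $\|K\|^2=v$ then give

$$3p_c(pq^2)^{1/3}\mu^N\le s\le p_c\nu^N,\qquad \mu=(vu^2)^{1/3},\quad \nu=v. \tag{S2}$$

Averaging extends Eq. (S2) to random pulses and spin dephasing.

Put $\ell=\ln(p/q)/\ln g$. For $N\ge2\ell$, the choice

$$n_1=(N-2\ell)/3,\qquad n_2=n_3=(N+\ell)/3$$

makes the three terms of $s_-$ equal and attains the lower bound. Rounding to integers with sum $N$ costs at most a factor $g=1.29$. Meanwhile $s_+$ is within a factor $p$ of the upper bound. The optimal exponent is therefore $R=\ln\mu/\ln\nu=5.39$.

### B. Incomplete singlet ionization

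Before each step, choose uniformly among no pulse and the two conditional $\pi$ pulses. If $a\ne j$, the averaged $m_s=0$ population is then exactly one third of the NV⁻ population. Thus

$$s_-=p_c\mu^N,\qquad \mu=(v+2u)/3.$$

If $a=j$, the pulses do nothing, and $s_+=p_c\,(1,1)\,T^N(p,2q)^{\mathsf T}$ with

$$T=(1-P_{\rm ion})\begin{pmatrix}1-k_{35}+k_{35}k_{51}&k_{45}k_{51}\\ k_{35}k_{52}&1-k_{45}+k_{45}k_{52}\end{pmatrix}.$$

The singlet return probabilities satisfy $k_{51}+k_{52}=1-P_{\rm sing}$ and $k_{51}/k_{52}=2.26$ [3]. At $P_{\rm sing}=0.32$,

$$T=\begin{pmatrix}0.97764&0.11726\\0.00685&0.79814\end{pmatrix},\qquad \mu=0.93843.$$

The leading eigenvalue of $T$ is $\nu=0.98201$. Since all entries are positive, $s_+$ lies between two positive multiples of $\nu^N$. Hence $R=\ln\mu/\ln\nu=3.50$.

## III. Error of Sequential Readout

We first generate a run with the memory held fixed. We then mark each optical cycle with probability $\kappa$, and add marks at rate $\Gamma_n$ during time in NV⁰. Precisely, $\phi$ is the mean number of marks per pair. The physical run can be coupled to the fixed-memory run so that they agree until the first mark. Flips therefore add at most the expected number of marks to the error.

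### A. Stopping at a lead of $k$ photons

With the memory fixed, pairs are independent and identically distributed. The lead of the correct value rises by one with probability $b_+(1-b_-)$ and falls by one with probability $b_-(1-b_+)$. By the gambler's-ruin formula, it reaches $-k$ before $+k$ with probability $1/(1+L^k)$.

The mean increment is $b_+-b_-$ and the final lead is at most $k$. Wald's identity [13] bounds the mean number of pairs by $k/(b_+-b_-)$. A second application bounds the mean number of marks by $k\phi/(b_+-b_-)$. This proves Eq. (4).

### B. Stopping at the first bright result

Consider first a fixed memory and an ideal probe. Each pair ends the run with probability at least $s_+$, so the mean number of pairs begun is at most $1/s_+$. A test of the wrong value therefore ends the run with probability at most $s_-/s_+$.

Every probe except the last acts on NV⁰. Marks during the last probe are harmless, since that probe depends only on charge. Each trial thus contains a relevant mark or probe fault with probability at most $\kappa(n_R+N)+\phi_0+\delta$. Multiplying by the mean number of trials, at most $2/s_+$, proves Eq. (6).

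Taking $N=\lceil\ln\kappa/\ln\mu\rceil$ gives $s_-=O(\kappa)$ and $1/s_+=O(\kappa^{-1/R})$, which yields the stated scaling. The numerical example uses $n_R=25$ and $(n_1,n_2,n_3)=(6,15,15)$. Equation (3) then gives $s_+>0.163$ and $s_-<2.2\times10^{-4}$.

## IV. Limit of Repetitive PL Readout

Let $X_j$ be the memory value and $Y_j$ the count in round $j$. The $X_j$ form a stationary symmetric Markov chain with flip probability $\lambda<1/2$. The counts are independent given this chain. Let $h$ denote binary entropy in nats.

We first bound the information in one round. For prior $(z,1-z)$, put $\bar\alpha=z\alpha_0+(1-z)\alpha_1$ and $\Lambda(x)=x\ln x$. Mutual information is at most the mean relative entropy to any reference distribution. Using a Poisson reference of mean $\bar\alpha$,

$$I\le z\Lambda(\alpha_0)+(1-z)\Lambda(\alpha_1)-\Lambda(\bar\alpha)=z(1-z)(\alpha_0-\alpha_1)^2\Lambda[\alpha_1,\bar\alpha,\alpha_0].$$

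The brackets denote a second divided difference. It decreases with $\bar\alpha$ because $\Lambda'''<0$. Replacing $\bar\alpha$ by $\alpha_1$ gives

$$I\le\chi\,z(1-z). \tag{S3}$$

Let $w$ be the smaller posterior probability of $X_1$ given $Y_1,\dots,Y_n$. The optimal error is $\varepsilon_n=\langle w\rangle$, and the conditional entropy is $H_n=\langle h(w)\rangle$.

By stationarity and reversibility, the smaller posterior of $X_1$ given $Y_2,\dots,Y_{n+1}$ is distributed as $\tilde w=\lambda+(1-2\lambda)w$. Adding the observation $Y_1$ and using Eq. (S3),

$$H_{n+1}\ge\langle h(\tilde w)\rangle-\chi\langle\tilde w(1-\tilde w)\rangle.$$

More data cannot increase conditional entropy, so $H_{n+1}\le H_n$. With $x=\langle\tilde w\rangle$, concavity of $z(1-z)$ gives

$$\langle h(\tilde w)-h(w)\rangle\le\chi\,x(1-x). \tag{S4}$$

The function averaged on the left is convex in $w$, since its second derivative is

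$$\frac1{w(1-w)}-\frac{(1-2\lambda)^2}{\tilde w(1-\tilde w)}\ge0.$$

Jensen's inequality and concavity of $h$ therefore bound the left side of Eq. (S4) below by

$$h(x)-h(\varepsilon_n)\ge(x-\varepsilon_n)h'(x)\ge\lambda(1-2x)\ln\frac{1-x}{x}.$$

The last step uses $x-\varepsilon_n=\lambda(1-2\varepsilon_n)$ and $\varepsilon_n\le x$. Thus $\Psi(x)\ge\lambda/\chi$.

The function $\Psi$ increases on $(0,1/2)$, and $x\le\varepsilon_n+\lambda$. This proves Eq. (5) for every $n$. Truncating an almost surely finite stopping rule at $n$ and letting $n\to\infty$ extends it to adaptive stopping.

## V. Device Parameters and Predicted Performance

Optical parameters are central values from Ref. [3], and their uncertainties are not propagated. The fit constrains $k_{35}$ only weakly, but $r=8.57$ is consistent with the roughly tenfold ISC rate ratio reviewed in Ref. [1].

### A. Memory

The excited-state transverse hyperfine coupling of ¹⁴N has magnitude $23\pm3$ MHz [18], which scales to $C_\perp\approx32$ MHz for ¹⁵N. The flip-flop matrix element is $C_\perp/\sqrt2$, so the time-averaged flip probability at detuning $\Omega$ is approximately $C_\perp^2/\Omega^2$. At 0.6 T the two detunings are 15.4 and 18.2 GHz, giving $4.3\times10^{-6}$ and $3.1\times10^{-6}$. We adopt $\kappa=4\times10^{-6}$ for all optical cycles.

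Reference [11] reports a nitrogen lifetime $T_1\approx90$ ms in NV⁰. We assume that it applies to this isotope and field, and set $\Gamma_n=1/(2T_1)\approx5.6\ {\rm s}^{-1}$.

### B. Reset and filter

We allot 1.5 µs and $n_R=25$ cycles to a reset, corresponding to 0.5 µs of cycling at 50 MHz followed by a wait. A filter step takes 0.5 µs and, as in the six-level model, one excitation of NV⁻. A selective pulse takes 0.3 µs, which suffices for the 3 MHz hyperfine splitting.

We assume shelving light far enough to the red that NV⁰ does not absorb it, whereas Ref. [3] used green. The NIR-only rates measured there give, for 400 ns at 95 mW, an ionization probability $1.6\times10^{-4}$ and a recombination probability $\rho<5\times10^{-4}$. We assume these values for both ionization efficiencies.

NIR-only ionization multiplies $s_\pm$ by $(1-1.6\times10^{-4})^N$. Recombination adds at most $N\rho$, and at most $\rho/(1-\mu)$ to the randomized $s_-$. These corrections give the intervals in Table I.

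### C. Probe

We operate at one quarter of saturation, or 4.06 µW on the calibration in the supplement of Ref. [3]. The NV⁻ count rate is then $\gamma_-=50\ {\rm ms}^{-1}$. Linear scaling of the background gives $\gamma_0=2.4\ {\rm ms}^{-1}$.

The measured charge-switching probabilities are 3.9% and 1.0% in 15 ms at 75 nW. Quadratic scaling gives ionization and recombination rates $\Gamma_i=7.8\ {\rm ms}^{-1}$ and $\Gamma_r=2.0\ {\rm ms}^{-1}$.

The probabilities $d$ and $f$ of a detection within $\tau$, starting from NV⁻ and NV⁰, satisfy

$$\begin{pmatrix}1-d\\1-f\end{pmatrix}=\exp\left[-\tau\begin{pmatrix}\gamma_-+\Gamma_i&-\Gamma_i\\-\Gamma_r&\gamma_0+\Gamma_r\end{pmatrix}\right]\begin{pmatrix}1\\1\end{pmatrix}.$$

The matrix has eigenvalues 58.09 and 4.109 ms⁻¹. For $\tau=20$ µs we obtain $d=0.5959$ and $f=0.0596$, with $b_\pm=f+(d-f)s_\pm$.

### D. Back-action

We take each probe cycle to be detected with probability $\eta$ and neglect switching latency. Because a probe ends at its first detection, its mean number of cycles is at most $b_\pm/\eta$. The NV⁻ population in the filter never exceeds $p_c$. The mean number of cycles per pair therefore obeys

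$$\bar n\le2n_R+2p_cN+(b_++b_-)/\eta.$$

Let $t_F$ be the filter duration and $t=1.5\ \mu{\rm s}+t_F+\tau$ the maximum trial duration. The center stays negative throughout the filter and probe with probability at least $s_\pm^{\min}e^{-\Gamma_i\tau}$, where $s_\pm^{\min}$ are the lower endpoints in Table I. The mean NV⁰ time per pair thus obeys

$$t_0\le2t-(s_+^{\min}+s_-^{\min})\,e^{-\Gamma_i\tau}(t_F+\tau).$$

Finally, $\phi=\kappa\bar n+\Gamma_nt_0$.

**Table I.** Evaluation of Eqs. (4) and (S1), using the unfavorable endpoint of each interval.

| | $P_{\rm sing}=0.32$ | $P_{\rm sing}=1$ |
|---|---|---|
| Filter | randomized, $N=30$ | $(n_1,n_2,n_3)=(0,6,6)$ |
| $t_F$ | 24 µs | 6.6 µs |
| $s_+$ | 0.425–0.444 | 0.414–0.422 |
| $s_-$ | 0.113–0.123 | 0.035–0.042 |
| $b_+$ | ≥ 0.2875 | ≥ 0.2816 |
| $b_-$ | ≤ 0.1257 | ≤ 0.0822 |
| $L$ | ≥ 2.80 | ≥ 4.37 |
| $\bar n$ | ≤ 181 | ≤ 143 |
| $t_0$ | ≤ 71 µs | ≤ 46 µs |
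| $\phi$ | ≤ 1.13×10⁻³ | ≤ 8.3×10⁻⁴ |
| $\phi/J$ | ≤ 6.8×10⁻³ | ≤ 2.83×10⁻³ |
| $k$ | 5 | 4 |
| $\varepsilon$ | < 4.1% | < 1.94% |
| SNR | > 3.2 | > 4.8 |
| Mean duration | < 2.9 ms | < 1.2 ms |

## VI. Comparison with Other Readout Methods

For PL readout, Ref. [3] gives $\alpha_0=0.050$ and $\alpha_1=0.034$, so $\chi=3.283\times10^{-3}$. A round emits $(\alpha_0+\alpha_1)/(2\eta)=8.4$ photons on average. We set $\lambda=8.4\kappa$, which favors PL by omitting its nonradiative cycles and its time in NV⁰. Then

$$\lambda/\chi=0.01023>\Psi(0.0331)=0.01016,$$

and Eq. (5) gives $\varepsilon_{\rm PL}>3.3\%$.

With both flip rates reduced 25-fold, $\lambda/\chi=4.09\times10^{-4}>\Psi(0.00242)$, so $\varepsilon_{\rm PL}>0.24\%$. Equation (4) with $P_{\rm sing}=1$ and $k=6$ then gives $\varepsilon<0.12\%$.

The advantage for $P_{\rm sing}=1$ at 0.6 T survives each of the following changes:

- Doubling $\Gamma_n$ leaves $\varepsilon<2.5\%$.
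- Raising $s_-$ to 0.06, to allow for pulse errors or extra recombination, leaves $\varepsilon<2.3\%$.
- Improving the PL ratio $\chi/\lambda$ by up to a factor of two leaves its lower bound above 1.94%.

**Table II.** Room-temperature readout. All rows after the first refer to the device of Ref. [3].

| Method | Status | Fidelity | SNR |
|---|---|---|---|
| Triplet SCC [2] | measured* | 67% | 0.55 |
| Singlet SCC [3] | measured* | 60% | 0.32 |
| Singlet SCC, $P_{\rm sing}=1$ [3] | projected* | ≈ 75% | 0.83 |
| Any singlet SCC with one probe | Eq. (2) | ≤ 83.3% | ≤ 1.41 |
| Repetitive PL, any processing | Eq. (5) | < 96.7% | — |
| This work, $P_{\rm sing}=0.32$ | Eq. (4) | > 95.9% | > 3.2 |
| This work, $P_{\rm sing}=1$ | Eq. (4) | > 98.0% | > 4.8 |

*These rows include errors in preparing the input spin. With a 15% preparation error on each input, the last row gives SNR > 1.26.
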